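\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{thm}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bep}{\boldsymbol{\varepsilon}}
\newcommand{\Hh}{H_{\mathbf{h}}}
\newcommand{\rat}{\overline{H}_{\mathbf{h}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{$J$-hearts, residues and the Calogero-Moser partition for $G(l,1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be the complex reflection group $G(l,1,n)$. Martino related the Calogero-Moser partition of $\Irr W$ to Rouquier families by proving that two multipartitions have the same $J$-heart exactly when they have the same shifted residue. We give a short proof of this theorem, which compares two Young diagrams row by row and never computes a $J$-heart.
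\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $W=G(l,1,n)=\Z/l\Z\wr S_n$. Its irreducible representations are labelled by $l$-multipartitions of $n$, and they can be grouped in two ways. The blocks of a restricted rational Cherednik algebra give the Calogero-Moser partition, which for rational parameters is described by $J$-hearts, \cite{Go2} and \cite[Theorem 2.5]{GM}. The blocks of a cyclotomic Hecke algebra give the Rouquier families, on which the shifted residue is constant, \cite{BK} and \cite{Ch}. The main theorem of Martino's paper, \cite[Theorem 3.13]{M1}, says that the $J$-heart and the shifted residue determine each other. It follows that Rouquier families refine the Calogero-Moser partition. This note gives a simpler proof of that theorem.

\subsection{} The proofs in \cite{M1} and in its companion \cite{M2} first compute the $J$-heart. They group the runners of an abacus into intervals, slide the beads into a normal form, and compare residues one interval at a time. The interval which wraps around the abacus is treated separately. We replace these steps by one weakly increasing function $f:\Z\to\Q$. Applied to the $\beta$-numbers of the partition attached to a multipartition, $f$ produces a sequence whose terms record the $J$-heart and whose generating series records the residue. Since the sequence is already sorted, its terms and its generating series carry the same information.

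The sorted sequence is the ordered symbol of \cite[\S 5.5]{GJ}. The closest earlier idea that we know is due to Liboz, \cite[\S 3.4]{Li}, who shows for certain special parameters that this sequence is an affine function of the $\beta$-numbers. Our $f$ extends her identity to all parameters, and it is the steps on which $f$ is constant that detect $J$-hearts.

\subsection{} Section 2 contains the definitions. In section 3 we prove the theorem, using nothing beyond those definitions. Section 4 is not needed for that proof. There we derive the two block descriptions directly, so that the application to Rouquier families does not rest on \cite{Go2} or \cite{BK}. The results and ideas of section 4 are known, and we credit them as they occur.

\section{Residues and $J$-hearts}

\subsection{Parameters}\label{parameters} Fix positive integers $l,n$ and rational numbers $H_1,\dots,H_{l-1}$. Put
\[H_0=-(H_1+\dots+H_{l-1}),\qquad \theta=(1+H_0,H_1,\dots,H_{l-1}),\qquad a_q=H_1+\dots+H_q\quad(0\leq q\leq l-1),\]
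so that $a_0=0$. Choose a positive integer $d$ with $da_q\in\Z$ for all $q$. This is the setting of \cite[3.1]{M1}, where the remaining parameter $h$ is normalised to $-1$.

\subsection{Residues}\label{residues} We pad partitions with zeros. The diagram $Y(\nu)$ of a partition $\nu$ consists of the nodes $(i,j)$ with $i\geq1$ and $1\leq j\leq\nu_i$, and the node $(i,j)$ has content $j-i$. Thus the contents in row $i$ run from $1-i$ to $\nu_i-i$. Let $\mathcal{P}(l,n)$ be the set of tuples $\blambda=(\lambda^{(0)},\dots,\lambda^{(l-1)})$ of partitions of total size $n$. The \textit{shifted residue} of $\blambda$ is
\[\Res_{\blambda}(x)=\sum_{q=0}^{l-1}\ \sum_{(i,j)\in Y(\lambda^{(q)})}x^{a_q+j-i}\ \in\ \Z[x^{\pm1/d}].\]
Replacing $x$ by $x^d$ gives the Laurent polynomial denoted $\Res^{\overline{\mathbf m}}_{\blambda}(x^d)$ in \cite{M1}.

\subsection{$J$-hearts of partitions} Let $J\subseteq\{0,\dots,l-1\}$. Call a node a \textit{$J$-node} if its content is congruent modulo $l$ to an element of $J$. A node of $Y(\nu)$ is \textit{removable} if deleting it leaves the diagram of a partition. Deleting removable $J$-nodes until none is left produces the \textit{$J$-heart} $\nu_J$.

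\subsection{The affine symmetric group}\label{affine} Let $e_0,\dots,e_{l-1}$ be the standard basis of $\Q^l$, with subscripts read modulo $l$, and put $\alpha_i=-e_{i-1}+2e_i-e_{i+1}$. The group $S_l$ of permutations of $\{0,\dots,l-1\}$ is generated by $s_i=(i-1,i)$ for $1\leq i\leq l-1$, and acts on $\Q^l$ by
\[s_i\cdot\xi=\xi-\xi_i\alpha_i.\]
Define a linear map $\phi:\Q^l\to\Q^l$ by $\phi(\mathbf b)_p=b_{p-1}-b_p$. The affine symmetric group is generated by $S_l$ and the translations by $\phi(\mathbf r)$, where $\mathbf r\in\Z^l$ has sum zero. The orbit of $\theta$ meets the closed fundamental alcove. Fix any $w\in S_l$ and any such $\mathbf r$ for which
\[\bep=(\varepsilon_0,\dots,\varepsilon_{l-1}):=\phi(\mathbf r)+w\cdot\theta\]
lies in this alcove, that is, $\varepsilon_p\geq0$ for all $p$. The \textit{type} of $\theta$ is $J=\{p:\varepsilon_p=0\}$.

\subsection{$J$-hearts of multipartitions} For $\blambda\in\mathcal P(l,n)$ let $\nu=\tau_{\mathbf r}(w(\blambda))$ be the partition defined by
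\begin{equation}\label{tau}
\{\nu_i-i:\ i\geq1\}=\bigsqcup_{p=0}^{l-1}\big\{\,l\big(\lambda^{(w^{-1}(p))}_i-i+r_p\big)+p:\ i\geq1\,\big\}.
\end{equation}
This is the usual construction of a partition from its $l$-core and $l$-quotient. The $\beta$-numbers of \cite{M1} are the numbers in (\ref{tau}) increased by one. The \textit{$J$-heart of $\blambda$} is $\nu_J$, where $J$ is the type of $\theta$.

\section{Proof of the main theorem}

\subsection{}\label{heart} We can tell whether two $J$-hearts agree without finding them.

\begin{lem}
Two partitions have the same $J$-heart if and only if every node lying in exactly one of their diagrams is a $J$-node.
\end{lem}

\begin{proof}
Passing to a $J$-heart does not change the set of non-$J$-nodes. So it suffices to show that if $\nu$ and $\rho$ have the same non-$J$-nodes and neither has a removable $J$-node, then $\nu=\rho$. Otherwise we may suppose that $Y(\nu)\setminus Y(\rho)$ is nonempty. A node $(i,j)$ of this set with $i+j$ maximal is removable from $Y(\nu)$. It is a $J$-node because it is not in $Y(\rho)$, a contradiction.
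\end{proof}

The same argument shows that $\nu_J$ does not depend on the order of the deletions.

\subsection{}\label{function} Define $f:\Z\to\Q$ by
\[f(lk+p)=k+a_{w^{-1}(p)}-r_p\qquad(k\in\Z,\ 0\leq p\leq l-1).\]

\begin{lem}
For all $c\in\Z$ we have $f(c)-f(c-1)=\varepsilon_c$, the subscript being read modulo $l$.
\end{lem}

\begin{proof}
By definition $\theta=e_0-\phi(\mathbf a)$, where $\mathbf a=(a_0,\dots,a_{l-1})$. Each $s_i$ fixes $e_0$. Since $\phi(e_{i-1}-e_i)=\alpha_i$, the vector $s_i\cdot\phi(\mathbf b)$ is the image under $\phi$ of $\mathbf b$ with its entries $b_{i-1},b_i$ swapped. Hence $\bep=e_0-\phi(f(0),\dots,f(l-1))$. The coordinates of this equation give the claim for $0\leq c\leq l-1$, and the rest follows from $f(c+l)=f(c)+1$.
\end{proof}

\subsection{}\label{main} The following is \cite[Theorem 3.13]{M1}.

\begin{thm}
Two multipartitions $\blambda,\bmu\in\mathcal P(l,n)$ have the same $J$-heart if and only if $\Res_{\blambda}(x)=\Res_{\bmu}(x)$.
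\end{thm}

\begin{proof}
Put $\nu=\tau_{\mathbf r}(w(\blambda))$ and $\rho=\tau_{\mathbf r}(w(\bmu))$. Give a node of content $c$ the weight $\varepsilon_c\geq0$, so that the $J$-nodes are the nodes of weight zero. By Lemma \ref{function}, row $i$ of $\nu$ has total weight $f(\nu_i-i)-f(-i)$. Of the $i$th rows of $\nu$ and $\rho$, one contains the other, so they differ only by $J$-nodes exactly when they have equal weight. By Lemma \ref{heart},
\begin{equation}\label{rows}
\nu_J=\rho_J\iff f(\nu_i-i)=f(\rho_i-i)\ \text{ for all } i\geq1.
\end{equation}

The function $f$ is weakly increasing, so both sequences in (\ref{rows}) are weakly decreasing, and they tend to $-\infty$. They are therefore equal if and only if their generating series $\sum_ix^{f(\nu_i-i)}$ and $\sum_ix^{f(\rho_i-i)}$ are equal. By (\ref{tau}) and the definition of $f$,
\[\sum_{i\geq1}x^{f(\nu_i-i)}=\sum_{q=0}^{l-1}\sum_{i\geq1}x^{a_q+\lambda^{(q)}_i-i}=(1-x^{-1})\,\Res_{\blambda}(x)+\sum_{q=0}^{l-1}\sum_{i\geq1}x^{a_q-i},\]
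where the second equality comes from telescoping along each row of each $\lambda^{(q)}$. The last sum does not depend on $\blambda$. So the two series agree if and only if $\Res_{\blambda}(x)=\Res_{\bmu}(x)$.
\end{proof}

\subsection{Example} Let $l=2$ and $H_1=1$. Then $\theta=(0,1)$, and we may take $w=1$ and $\mathbf r=0$, so that $J=\{0\}$ and $f(c)=\lceil c/2\rceil$. The multipartitions $((2),\emptyset)$, $((1),(1))$ and $(\emptyset,(1,1))$ all have residue $1+x$. Their partitions $\nu$ are $(3,1)$, $(2,2)$ and $(2,1,1)$. Each has $J$-heart $(2,1)$, and each gives the sequence $1,0,-1,-2,-2,\dots$ in (\ref{rows}).

\section{The Calogero-Moser partition and Rouquier families}

\subsection{Notation}\label{notation} We now allow any parameter $\mathbf h=(h;H_1,\dots,H_{l-1})\in\C^l$, with $a_q$ defined as in \ref{parameters}. For $\blambda\in\mathcal P(l,n)$ let $M(\blambda)$ be the multiset of the $n$ numbers $a_q+h(j-i)$, where $0\leq q\leq l-1$ and $(i,j)\in Y(\lambda^{(q)})$.

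Let $\eta=e^{2\pi\sqrt{-1}/l}$. The group $W$ acts on $\C^n$, with basis $y_1,\dots,y_n$ and dual basis $x_1,\dots,x_n$. It is generated by the transpositions $s_{ij}$ and the diagonal reflections $g_i$, where $g_i(y_i)=\eta y_i$. Put
\[\pi_{ij}=\frac1l\sum_{k=0}^{l-1}g_i^{-k}g_j^{k},\qquad \sigma_{ij}=s_{ij}\pi_{ij}.\]
Each $\sigma_{ij}$ commutes with every $g_k$. The irreducible $W$-module $V_{\blambda}$ has a basis indexed by the standard tableaux of shape $\blambda$, \cite[Theorem 9]{P}. If the entry $i$ of a tableau occupies a node of $\lambda^{(q)}$ of content $c$, then $g_i$ and $\sum_{j<i}\sigma_{ij}$ act on the corresponding vector by $\eta^q$ and $c$ respectively.

\subsection{Rational Cherednik algebras}\label{RCA} Choose a polynomial $A$ with $A(\eta^q)=a_q$ for all $q$. After dividing the $y_i$ by $l$, the algebra $\Hh$ of \cite[2.2, 3.1]{M1} is the quotient of $\C\langle x_1,\dots,x_n,y_1,\dots,y_n\rangle\rtimes W$ by the relations $[x_i,x_j]=[y_i,y_j]=0$ and
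\[[y_i,x_i]=A(g_i)-A(\eta^{-1}g_i)+h\sum_{j\neq i}\sigma_{ij},\qquad [y_i,x_j]=-\frac hl\sum_{k=0}^{l-1}\eta^{-k}s_{ij}g_i^{-k}g_j^{k}\quad(i\neq j).\]
It is graded by $\deg x_i=1$, $\deg y_i=-1$, $\deg W=0$, and filtered by total degree in the $x_i$ and $y_i$. Let $Z$ be its centre. The restricted algebra $\rat$ is its finite dimensional graded quotient by the $W$-invariant polynomials without constant term in the $x_i$ alone and in the $y_i$ alone. We use two facts, which hold for every complex reflection group.
\begin{itemize}
\item[(a)] We have $\gr\,\Hh=\C[\mathbf x,\mathbf y]\rtimes W$ and $\gr\,Z=\C[\mathbf x,\mathbf y]^W$, \cite[Theorems 1.3, 3.1 and 3.3]{EG}.
\item[(b)] The simple $\rat$-modules $L(\blambda)$ are indexed by $\Irr W$, and $L(\blambda)$ contains a copy of $V_{\blambda}$ killed by every $y_i$. Two of them lie in the same block if and only if $Z$ acts on them by the same character, \cite[Proposition 4.3 and \S 5]{Go1}.
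\end{itemize}
The blocks of $\rat$ define the \textit{Calogero-Moser partition} of $\Irr W$.

\subsection{Dunkl-Opdam elements}\label{DO} Following \cite{DO} and \cite{M3}, put $D_i=x_iy_i+A(g_i)$ and $z_i=D_i+h\sum_{j<i}\sigma_{ij}$. The next lemma is proved in \cite{M3}. We argue with the cyclic intertwiners used by Griffeth, \cite{Gr}, and Webster, \cite{We}.

\begin{lem}
The $z_i$ commute, and symmetric polynomials in them lie in $Z$.
\end{lem}

\begin{proof}
The defining relations give
\[x_jD_i=(D_i+h\sigma_{ij})x_j\quad(j\neq i),\qquad x_i\Big(D_i+h\sum_{j\neq i}\sigma_{ij}\Big)=D_ix_i.\]
Let $\gamma\in S_n$ be the cycle $i\mapsto i+1$, and put $\Phi=x_1\gamma$ and $\Psi=\gamma^{-1}y_1$. Then $\Phi z_i=z_{i+1}\Phi$, with subscripts modulo $n$: use the first identity for $i<n$ and the second for $i=n$. The anti-automorphism which swaps $x_i$ with $y_i$ and fixes all $g_i$ and $s_{ij}$ fixes each $z_i$, so also $z_i\Psi=\Psi z_{i+1}$.

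The $g_k$ commute with the $z_i$, so $z_1=\Phi\Psi+A(g_1)$ commutes with every $z_i$. Now $[z_{i+1},z_{j+1}]\Phi=\Phi[z_i,z_j]$, and $\Phi$ is not a zero divisor by \ref{RCA}(a). Hence all the $z_i$ commute.

For $i<n$ the transposition $s=s_{i,i+1}$ commutes with $z_j$ for $j\neq i,i+1$, and satisfies
\[sz_i=z_{i+1}s-h\pi_{i,i+1},\qquad sz_{i+1}=z_is+h\pi_{i,i+1}.\]
So it commutes with $z_i+z_{i+1}$ and $z_iz_{i+1}$. Symmetric polynomials in the $z_i$ therefore commute with $W$, $\Phi$ and $\Psi$, which generate $\Hh$.
\end{proof}

\subsection{The Calogero-Moser partition}\label{CM} The next result is the main theorem of \cite{M3}. The statement about generators on which our proof rests appears in the work of Krylov and Shlykov, \cite{KS}.

\begin{prop}
The modules $L(\blambda)$ and $L(\bmu)$ lie in the same block of $\rat$ if and only if $M(\blambda)=M(\bmu)$.
\end{prop}

\begin{proof}
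For a commutative $\C$-algebra $B$, the algebra $(B^{\otimes n})^{S_n}$ is generated by the sums $\sum_i1\otimes\dots\otimes b\otimes\dots\otimes1$ with $b\in B$. This is the classical theorem on multisymmetric functions, \cite[Chapter II]{Weyl}. Hence $\gr\,Z$ is generated by the sums $\sum_ix_i^jy_i^k$ with $j\equiv k$ modulo $l$. For $j=k$ such a sum is the symbol of $p_k=\sum_iz_i^k\in Z$. For $j\neq k$ it is the symbol of a central element homogeneous of degree $j-k$. These lifts generate $Z$.

A homogeneous central element of nonzero degree is nilpotent in $\rat$, so it kills every simple module. Thus the character of $Z$ on $L(\blambda)$ is determined by the $p_k$. On $V_{\blambda}\subseteq L(\blambda)$ the element $z_i$ acts as $A(g_i)+h\sum_{j<i}\sigma_{ij}$, so $p_k$ acts by $\sum_{m\in M(\blambda)}m^k$ by \ref{notation}. These power sums determine $M(\blambda)$, and \ref{RCA}(b) completes the proof.
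\end{proof}

\subsection{Rouquier families}\label{Rouquier} Suppose that $\mathbf h$ has integer entries. Let $K$ be a cyclotomic field containing $\eta$, with ring of integers $\Z_K$ and group of roots of unity $\mu(K)$. Put $R=\Z_K[v^{\pm1},(v^k-1)^{-1}_{k\geq1}]$ and $u=v^{|\mu(K)|}$. Over $R$, the Hecke algebra attached to $\mathbf h$ in \cite[2.7]{M1} is, after rescaling its generators, the Ariki-Koike algebra $\mathcal H$. It is generated by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and
\[\prod_{q=0}^{l-1}(T_0-\eta^qu^{a_q})=0,\qquad (T_i-u^h)(T_i+1)=0\quad(i\geq1).\]
The algebra $\mathcal H$ is free of finite rank over $R$, and $K(v)\mathcal H$ is split semisimple. The blocks of $\mathcal H$ divide $\Irr K(v)\mathcal H=\Irr W$ into \textit{Rouquier families}.

Put $L_1=T_0$ and $L_{i+1}=u^{-h}T_iL_iT_i$. These elements commute and their symmetric polynomials are central. Such a polynomial acts on the simple module deforming $V_{\blambda}$ by its value at the $n$ scalars $\eta^qu^{a_q+h(j-i)}$, $(i,j)\in Y(\lambda^{(q)})$, \cite{AK}. The following consequence is due to Brou\'e and Kim, \cite[Th\'eor\`eme 3.13]{BK}, and the argument by central characters is a standard one.

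\begin{prop}
If $V_{\blambda}$ and $V_{\bmu}$ lie in the same Rouquier family then $M(\blambda)=M(\bmu)$.
\end{prop}

\begin{proof}
Since $R$ is integrally closed, the central characters are maps $\omega_{\blambda}:Z(\mathcal H)\to R$. Their kernels intersect in zero, so they define finitely many connected closed sets covering $\Spec\,Z(\mathcal H)$. Blocks correspond to connected components. We may therefore assume that the sets for $\blambda$ and $\bmu$ meet, in which case $\omega_{\blambda}\equiv\omega_{\bmu}$ modulo some prime ideal $\mathfrak p$ of $R$. Applying this to the coefficients of $\prod_i(X-L_i^l)$ gives
\[\prod_{m\in M(\blambda)}(X-u^{lm})=\prod_{m\in M(\bmu)}(X-u^{lm})\]
over the domain $R/\mathfrak p$. The powers of $v$ are distinct in $R/\mathfrak p$, because each $v^k-1$ is a unit. Hence $M(\blambda)=M(\bmu)$.
\end{proof}

\subsection{} We finish by recovering \cite[Conjecture 2.7(i)]{M1} for $G(l,1,n)$, together with the description by $J$-hearts. Write $\blambda^t$ for the multipartition obtained by transposing each component of $\blambda$. The transpose below only reflects our labelling of $\Irr W$.

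\begin{cor}
\begin{itemize}
\item[(i)] If $\mathbf h$ has integer entries then the Rouquier families refine the Calogero-Moser partition. For generic such $\mathbf h$ the two partitions are equal.
\item[(ii)] If $h=-1$ and the $H_i$ are rational, then $L(\blambda^t)$ and $L(\bmu^t)$ lie in the same block if and only if $\blambda$ and $\bmu$ have the same $J$-heart.
\end{itemize}
\end{cor}

\begin{proof}
The refinement follows from Propositions \ref{CM} and \ref{Rouquier}. Suppose that $h\neq0$ and that $a_p-a_q\neq kh$ whenever $p\neq q$ and $k$ is an integer with $|k|<2n$. Then $M(\blambda)$ determines the length of every diagonal of every $\lambda^{(q)}$, and so determines $\blambda$. Both partitions then consist of singletons, which proves (i).

For $h=-1$ we have $\sum_{m\in M(\blambda^t)}x^m=\Res_{\blambda}(x)$. So (ii) follows from Proposition \ref{CM} and Theorem \ref{main}.
\end{proof}

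\end{document}
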